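\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Lefschetz theorem for Monge--Amp\`ere currents]{A Lefschetz hyperplane theorem for Monge--Amp\`ere currents on hyperconvex domains and K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an $n$-dimensional Stein manifold with a H\"older continuous plurisubharmonic exhaustion $\varphi$, possibly bounded, and let $1\le k<n$. We prove that every neighborhood of the support of $(dd^c\varphi)^k$ contains a canonical open set of full mass which satisfies the Lefschetz hyperplane theorem, with integer coefficients and in the optimal range of degrees. The same holds on compact K\"ahler manifolds, where the complement of this set has a basis of $(k+1)$-complete neighborhoods. This applies to the Julia sets of endomorphisms of $\mathbb P^n$. The proof constructs smooth partially convex functions from complex Hessian equations, and gains the last degree by passing to $X\times X$.
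\end{abstract}

\maketitle

\section{Introduction}

This article concerns the Hartogs and Lefschetz phenomena for supports of Monge--Amp\`ere currents. Hartogs extension is the degree zero case of a general principle: a sufficiently pseudoconcave set determines the cohomology of the ambient manifold in low degrees. The model is a complete intersection $Y$ of $k$ ample divisors in an $n$-dimensional projective manifold $X$. Then $H^i(X,\mathbb Z)\to H^i(Y,\mathbb Z)$ is bijective for $i<n-k$ and injective for $i=n-k$.

The transcendental counterpart of $Y$ is the current $(dd^c\varphi)^k$, where $dd^c=i\partial\bar\partial$. Motivated by Shilov boundaries, Y. Tiba \cite{T1} asked whether holomorphic functions extend from its support when $k=n-1$, and proved this for $k=n-3$. S. Lee and Y. Nagata \cite{LN} obtained the following improvement.

\begin{theorem}[Lee--Nagata]
Let $\varphi$ be a smooth negative plurisubharmonic exhaustion of a bounded domain $\Omega\subset\mathbb C^n$, $n\ge3$. Every holomorphic function on a connected neighborhood of $\Supp(dd^c\varphi)^{n-2}$ extends to $\Omega$.
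\end{theorem}

With their method, Tiba \cite{T2} proved a Lefschetz theorem with complex coefficients, in degrees $i<n-k-1$, for the intersection of the supports of $k$ currents of bidegree $(1,1)$. His proof uses the pseudoconvexity of the complement of each support, so it does not apply to the support of a power $T^k$. For $k\ge2$ the complement of $\Supp T^k$ has a weaker convexity, found by Forn\ae ss and Sibony \cite{FS}, of the kind described by $k$-convex functions with corners. Smoothing the corners gives in general only $(n-[n/k]+1)$-convex functions \cite{DF}, which is far from the Lefschetz range.

We prove the Lefschetz theorem for $T^k$ itself. Let $T$ be a closed positive $(1,1)$-current with continuous local potentials on $X$. Call a function $p$ \emph{$T$-psh} if it is continuous and $T+dd^cp\ge0$. For an open set $V\subset X$ put
\[
V_T=\bigcup\big\{\{p>0\}:\ p\ge0\text{ is $T$-psh with compact support in }V\big\}.
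\]
This is the open set of points where the potential of $T$ can be raised by a modification inside $V$.

\begin{theorem}\label{stein}
Let $X$ be a connected Stein manifold of dimension $n$. Let $\varphi$ be a nonconstant, locally H\"older continuous plurisubharmonic function such that $\{\varphi\le c\}$ is compact for all $c<\sup\varphi$. Put $T=dd^c\varphi$. Let $1\le k\le n-1$, and let $V$ be any open neighborhood of $\Supp T^k$. Then:
\begin{enumerate}
\item $T^k$ has no mass outside $V_T$.
\item If $G$ is $\mathbb Z$ or a field, $H^i(X,G)\to H^i(V_T,G)$ is bijective for $i<n-k$ and injective for $i=n-k$.
\item The pair $(X,V_T)$ is $(n-k-1)$-connected. In particular $\pi_1(V_T)\cong\pi_1(X)$ if $k\le n-3$.
\item For every holomorphic vector bundle $F$ on $X$, $H^q(X,F)\to H^q(V_T,F)$ is bijective for $q=0$ and for $q<n-k-1$.
\end{enumerate}
\end{theorem}

Recall that an $n$-dimensional manifold is \emph{$q$-complete} if it has a smooth exhaustion whose Levi form has at least $n-q+1$ positive eigenvalues everywhere.

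\begin{theorem}\label{kahler}
Let $(X,\omega)$ be a connected compact K\"ahler manifold of dimension $n$, and let $T=\omega+dd^cu\ge0$ with $u$ H\"older continuous. Let $1\le k\le n-1$, and let $V$ be an open neighborhood of $\Supp T^k$. Then {\rm(1)--(3)} above hold, and $X\setminus V_T$ has a basis of $(k+1)$-complete neighborhoods. For every holomorphic vector bundle $F$ on $X$, the map $H^q(X,F)\to H^q(V_T,F)$ is bijective for $q<n-k$ and injective for $q=n-k$.
\end{theorem}

For the support itself we obtain the following. The last assertion answers Tiba's question.

\begin{corollary}\label{supp}
In both theorems, $\Supp T^k$ is connected and $H^i(X,\mathbb Z)\to\check H^i(\Supp T^k,\mathbb Z)$ is injective for $i\le n-k$. In Theorem \ref{stein}, every holomorphic function on a connected neighborhood of $\Supp T^{n-1}$ extends to $X$.
\end{corollary}

The Green current $T$ of a holomorphic endomorphism of $\mathbb P^n$ of degree at least two has H\"older potentials, and $J_k=\Supp T^k$ is its Julia set of order $k$ (see \cite{DS}). Theorem \ref{kahler} therefore contains the following.

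\begin{corollary}
Let $1\le k<n$. Every compact subset of $\mathbb P^n\setminus J_k$ lies in a $(k+1)$-complete open subset of $\mathbb P^n$. Every neighborhood of $J_k$ contains an open set of full $T^k$-mass which has the integral cohomology of $\mathbb P^n$ in degrees less than $n-k$, and which is simply connected if $k\le n-3$.
\end{corollary}

The range in (2) is optimal. Let $Y=\{P_1=\dots=P_k=0\}\subset\mathbb P^n$ be a smooth complete intersection of hypersurfaces of large degree $d$, let $V$ be a tubular neighborhood of $Y$, and let $T=dd^c\log\max(|P|,\varepsilon|z|^d)$. For small $\varepsilon$ we have $\Supp T^k\subset V$ and $Y\subset V_T$. So $H^{n-k}(V_T,\mathbb Z)$ contains $H^{n-k}(Y,\mathbb Z)$, and (2) recovers the classical theorem for $Y$. On the other hand, (3), the positive degrees in (4), and the index $k+1$ are one step short of what holds for complete intersections. We do not know whether they can be improved, or whether continuity of the potential is enough.

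Instead of $L^2$ estimates, we use a complex Hessian equation whose background metric approximates $T$. It produces a function which is very negative on $X\setminus V_T$ and whose sublevel sets have very small capacity. On such a set, Yau's theorem allows us to correct the Levi form until it has $n-k$ positive eigenvalues. Morse theory then gives the Lefschetz theorem with the loss of one degree. The loss on $X\times X$ is again only one degree, and the K\"unneth formula removes it.

\section{Preliminaries}

Until the proof of Theorem \ref{stein}, $(X,\omega)$, $u$ and $T$ are as in Theorem \ref{kahler}. We write $\omega_w=\omega+dd^cw$, and $B(x,r)$ for balls in $X$. Standard pluripotential theory is used as in \cite{GZ}. In particular, continuous $\omega$-psh functions are uniform limits of smooth functions $w$ with $\omega_w>0$.

\subsection*{Regularization}
The regularized maximum with parameter $a$ lies between $\max$ and $\max+a$. Its Levi form dominates, at each point, a convex combination of the Levi forms of its arguments \cite[I.5]{Dem}.

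Fix finitely many charts $U_l\Supset U_l'\Supset U_l''$ such that the $U_l''$ cover $X$. A \emph{translation} means a translation in one of these charts. Fix smooth functions $\theta_l\le0$, equal to $0$ on $U_l''$ and to $-1$ near $\partial U_l'$. Suppose that smooth functions $f_l$ on $\overline{U_l'}$ differ by at most $a$ on overlaps. Their \emph{gluing}, in the sense of Richberg, is the regularized maximum $f$ of the $f_l+4a\theta_l$ with parameter $a$. It is smooth on $X$ and satisfies $|f-f_l|\le2a$. Moreover $dd^cf+Ca\omega$ dominates a convex combination of the $dd^cf_l$.

\begin{lemma}\label{reg}
There are a constant $C_0$ and, for each $L\in\mathbb N$, a number $R$ with the following property. Let $\sigma$ be small, and let $f$ be a smooth function with oscillation at most $a>0$ on each ball of radius $R\sigma$. Then there is a smooth $\tilde f$ with
\[
\sup_{B(x,\sigma)}f-\frac{C_0a}L\le\tilde f(x)\le\sup_{B(x,R\sigma)}f+\frac{C_0a}L,
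\]
such that at each point $dd^c\tilde f+(C_0a/L)\omega$ dominates a convex combination of pull-backs of $dd^cf$ by translations of length at most $R\sigma$.
\end{lemma}

\begin{proof}
Let $b\ge2$ bound the distortion of small distances by the charts, and put $R=b^{2L+4}$. In the chart $U_l$ set
\[
f_{l,i}(x)=\max_{|e|\le b^{2i}\sigma}f(x+e),\qquad f_l=\frac1L\sum_{i=1}^Lf_{l,i}.
\]
Since $f_{l,i}\le f_{l',i+1}$, we have $f_l-f_{l'}\le(f_{l',L+1}-f_{l',1})/L\le a/L$. Replace each $f_{l,i}$, with an error at most $a/L$, by a regularized maximum of finitely many translates of $f$. Then glue.
\end{proof}

For small $s>0$, convolve $u$ in each chart at a scale which is a large power of $s$. Since $u$ is H\"older, we can glue the results with $a=s^4$. Multiplying by $1-2s^3$, we get a smooth function $u_s$ with
\[
|u_s-u|\le s^2,\qquad \tau:=\omega+dd^cu_s\ge s^3\omega,\qquad \|u_s\|_{C^3}\le s^{-C}.
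\]
Hence there is $N_0$ such that
\begin{equation}\label{transl}
\begin{gathered}
\text{translations of length at most $s^{N_0}$ change $u$ by at most $s^2$,}\\
\text{and distort $\omega$ and $\tau$ by a factor at most $1+s^2$.}
\end{gathered}
\end{equation}
For a real $(1,1)$-form $B$, let $S_l(B)$ be the sum of its $l$ smallest eigenvalues with respect to $\tau$. The function $S_l$ is monotone, concave and positively homogeneous. If $S_l(B)>0$, then $B$ has at least $n-l+1$ positive eigenvalues.

\subsection*{Monge--Amp\`ere and Hessian equations}

\begin{lemma}\label{log}
Let $f$ be smooth, $0<f\le e^L$ with $L\ge1$, and $\int f\omega^n=\int\omega^n$. The solution of $\omega_w^n=f\omega^n$, $\sup w=0$, given by Yau's theorem \cite{Yau}, satisfies $w\ge-CL$.
\end{lemma}

\begin{proof}
By uniform exponential integrability, $\{w<-t\}$ has volume at most $Ce^{-t/C}$. Let $0\le\zeta\le1$ be a cutoff equal to $1$ on $\{w\le-t-1\}$ and supported in $\{w<-t\}$. If $t$ is a large multiple of $L$, then $\zeta f$ is small in $L^2$. So we can solve $\omega_v^n=(2^n\zeta f+c)\omega^n$ with $c\in[1/2,1]$, and $-C\le v\le0$ by Ko\l odziej's estimate \cite{Kol}. At a minimum point of $w-v/2$ we have $\omega_w\ge\omega_v/2$. There $f>\zeta f$, and so $w>-t-1$. The lemma follows.
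\end{proof}

Let $\alpha,\chi$ be K\"ahler forms on a compact connected manifold of dimension $d$, and let $1\le m\le d$. Let $\Gamma_m(\alpha)$ be the cone of real $(1,1)$-forms $B$ with $B^i\wedge\alpha^{d-i}>0$ for $1\le i\le m$. By \cite{Gar}, it is convex and stable under adding semipositive forms, and $(B^m\wedge\alpha^{d-m}/\alpha^d)^{1/m}$ is concave and monotone on it. The sum of any $d-m+1$ eigenvalues of $B\in\Gamma_m(\alpha)$ is positive. If $B_i=\chi+dd^cg_i\in\Gamma_m(\alpha)$, then Stokes' formula and G\aa rding's inequality give
\begin{equation}\label{comp}
\int_{\{g_1<g_2\}}B_2^m\wedge\alpha^{d-m}\le\int_{\{g_1<g_2\}}B_1^m\wedge\alpha^{d-m}.
\end{equation}
By a theorem of Sz\'ekelyhidi \cite{Sz}, every smooth positive volume form of mass $\int\chi^m\wedge\alpha^{d-m}$ equals $(\chi+dd^cg)^m\wedge\alpha^{d-m}$ for a smooth $g$ with $\chi+dd^cg\in\Gamma_m(\alpha)$. The function $g$ is unique up to a constant.

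\subsection*{Morse theory}
For open sets $M'\subset M$, we write $H^q(M,M';F)$ for the cohomology of $F$ on $M$ with supports in $M\setminus M'$. By Milnor's $\varprojlim^1$ sequence, vanishing in all degrees up to a given one passes to increasing unions of pairs. Connectivity of pairs does too.

We use two theorems of Andreotti and Grauert \cite{AG} for a holomorphic vector bundle $F$. On a $q$-complete manifold, $F$ has no cohomology in degrees $\ge q$. If $\rho$ is smooth and $dd^c\rho(x)$ has at least $j$ positive eigenvalues, then the local cohomology sheaves satisfy
\begin{equation}\label{AG}
\mathcal H^q_{\{\rho\le\rho(x)\}}(F)_x=0\qquad(q\le j-1).
\end{equation}

\begin{lemma}\label{morse}
Let $f,h$ be smooth on $X$. Suppose that on $\{f\le0\}$ every convex combination of $dd^cf$ and $dd^ch$ has at least $j\ge1$ positive eigenvalues. Put $M=\{h>0\}$ and $M'=M\cap\{f>0\}$. Then $(M,M')$ is $(j-1)$-connected, and $H^q(M,M';F)=0$ for $q\le j-1$ and every holomorphic vector bundle $F$ on $X$.
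\end{lemma}

\begin{proof}
The hypothesis persists when small positive constants are subtracted from $f$ and $h$. For the first claim we may thus assume that $0$ is a regular value of $f$ and of $(f,h)$. Consider $\theta=f/h$ on a strip $\{-\mu\le\theta\le0\}\subset M$. The strip approaches $\partial M$ only along $\{f=h=0\}$. Near this set there is a vector field $\xi$ with $\xi h=0$ and $\xi f=h$, hence $\xi\theta=1$. So the critical set in the strip is compact, and there is a gradient-like flow which does not escape to $\partial M$.

At a critical point $x$, the Hessian of $\theta$ is a positive multiple of that of $f-\theta(x)h$. It therefore has at least $j$ positive real directions. After a small perturbation $\theta$ is a Morse function, and the points flowing up to its critical points form manifolds of codimension at least $j$. A generic disc of dimension at most $j-1$ avoids them, and flows into $\{\theta>0\}=M'$.

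For the second claim, excision replaces $(M,M')$ by $(\{\max(f,h)>0\},\{f>0\})$. This is an increasing union of pairs $(\{f_1>0\},\{f_0>0\})$, where $f_0=f-3a$ and $f_1+2a$ is the regularized maximum of $f$ and $h$ with small parameter $a$. Put $\rho=f_1/(f_1-f_0)$, so that the pair is $(\{\rho>0\},\{\rho>1\})$. At a point where $\rho=c\in[0,1]$ we have $f_0\le0$, and
\[
(f_1-f_0)\,dd^c\rho=dd^c\big((1-c)f_1+cf_0\big)
\]
up to terms containing $\partial\rho$ or $\bar\partial\rho$. Hence $dd^ce^{\lambda\rho}$ has $j$ positive eigenvalues there for large $\lambda$, and \eqref{AG} holds on $\{0\le\rho\le1\}$.

We show by induction on $q\le j-1$ that $H^q(\{\rho>c_0\},\{\rho>1\};F)=0$ for all $c_0\in[0,1]$. Given a class, consider those $c\in[c_0,1]$ for which it vanishes on $(\{\rho>c\},\{\rho>1\})$. They form an interval containing $1$. It is closed by Milnor's sequence and the induction hypothesis. It is open because \eqref{AG} on the compact set $\{\rho=c\}$ gives $\varinjlim_{c'\uparrow c}H^q(\{\rho>c'\},\{\rho>c\};F)=0$.
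\end{proof}

\section{Partially convex functions near thin sets}

A compact set $A\subset X$ is \emph{$m$-thin} if there is $C$ such that, for all small $s>0$, there is a continuous $(1+s)\omega$-psh function $v\ge u$ which equals $u$ on the $s^C$-neighborhood of $A$ and satisfies
\begin{equation}\label{thin}
\int_{\{v<u+s\}}(\omega_v+s\omega)^n\le Cs^m.
\end{equation}
It is \emph{$T$-convex} if for each $x\notin A$ there is a $T$-psh function $p$ with $p\le0$ on $A$ and $p(x)>0$. If $A$ is $m$-thin, the function $v(x)+v(y)$ shows that $A\times A$ is $2m$-thin in $X\times X$, for the potential $u(x)+u(y)$. Convexity also passes to $A\times A$.

We call $(A,h)$ an \emph{$m$-thin pair} if $A$ is $T$-convex, $h$ is $T$-psh, and $A\cap\{h\ge\delta\}$ is $m$-thin for every $\delta>0$.

\begin{lemma}\label{hull}
Let $h$ be $T$-psh and $\Omega=\{h>0\}$. Let $K$ be a compact set disjoint from $\Supp T^k$, and put $A=X\setminus(\Omega\setminus K)_T$. Then $(A,h)$ is an $(n-k+1)$-thin pair, and $T^k$ has no mass on $A\cap\Omega$.
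\end{lemma}

\begin{proof}
The set $A$ is $T$-convex by definition. Fix $\delta>0$, a large integer $L$, and a cutoff $0\le\zeta\le1$ equal to $1$ near $K$ and supported off $\Supp T^k$. Let $v_s$ be the largest $(1+s)\omega$-psh function below $u-Ls\zeta$. It is continuous, and $u-Ls\le v_s\le u$. Its Monge--Amp\`ere measure is carried by $\{v_s=u-Ls\zeta\}$, where it is at most $(T+Cs\omega)^n$. Therefore
\begin{equation}\label{env}
\int_{\{v_s<u-s\}}(\omega_{v_s}+s\omega)^n\le\int_{\Supp\zeta}(T+Cs\omega)^n\le C's^{n-k+1}.
\end{equation}

Put $\sigma=s^{N_0+1}$. We claim that $v_s\le u-2s$ on $B(x,\sigma)$ for all $x\in A\cap\{h\ge\delta\}$, if $L$ is large and then $s$ is small. Suppose this fails at $x$. Apply Lemma \ref{reg} with $a=2Ls$ to a smooth approximation of $v_s$. By \eqref{transl}, the result is $(1+C_1s)\omega$-psh with $C_1$ independent of $L$. Dividing by $1+C_1s$ gives an $\omega$-psh function $w$ such that
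\[
w(x)\ge u(x)-C_2s,\qquad w\le u+C_2s\ \text{ on }X,\qquad w\le u+(C_2-L)s\ \text{ on }K,
\]
with $C_2$ independent of $L$. Put $t=4C_2s/\delta$ and
\[
p=(1-t)(w-u)+th-2C_2s.
\]
This function is $T$-psh, positive at $x$, and negative outside $\Omega$. It is negative on $K$ if $L>C_2+8C_2\max h/\delta$. So $\max(p,0)$ shows that $x\notin A$, a contradiction.

Now $v=\max(v_s+2s,u)$ equals $u$ on the $\sigma$-neighborhood of $A\cap\{h\ge\delta\}$. It equals $v_s+2s$ near the complement of $\{v<u+s\}=\{v_s<u-s\}$. Hence $v$ and $v_s$ have the same Monge--Amp\`ere mass on this set, and \eqref{env} gives \eqref{thin}. Finally, the comparison principle gives
\[
s^{n-k}\int_{A\cap\{h\ge\delta\}}T^k\wedge\omega^{n-k}\le\int_{\{v<u+s\}}(T+s\omega)^n\le C's^{n-k+1}.
\]
Let $s\to0$, and then $\delta\to0$.
\end{proof}

The next proposition is the main estimate.

\begin{proposition}\label{main}
Let $A$ be $m$-thin, $2\le m\le n$, and put $k=n-m+1$. Let $0<\varepsilon<1/8$. For all small $s$ there are smooth functions $\tilde g,\psi$ on $X$ such that:
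\begin{enumerate}
\item $\tilde g\le-1+\varepsilon$ on $A$, and $S_{k+1}(dd^c\tilde g+2\tau+\varepsilon\omega)\ge0$ on $X$;
\item $|\psi|\le\varepsilon$ and $\varepsilon\omega+dd^c\psi\ge0$ on $X$;
\item $S_k(\varepsilon\omega+dd^c\psi)\ge1/\varepsilon$ on $\{\tilde g\le-1/2\}$.
\end{enumerate}
\end{proposition}

Step 2 below borrows an auxiliary equation from Guo--Phong--Song--Sturm \cite{GPSS}. The combination of Yau's theorem and duality in Step 4 is in the spirit of Chiose \cite{Chi} and Popovici \cite{Pop}.

\begin{proof}
Constants $C,c>0$ are independent of $s$. Put $\sigma=s^N$, where $N$ exceeds both $N_0$ and the constant in the definition of thinness. Let $H$ be a sufficiently large fixed multiple of $\log(1/s)$.

\smallskip
\emph{Step 1: the Hessian equation.}
Let $E$ be an elliptic curve with flat K\"ahler form $\omega_E$. On $X\times E$ take $\alpha=\tau+s\omega_E$ and $\chi=\tau+\omega_E$. Call a form $B$ on $X$ \emph{admissible} if $B+\omega_E\in\Gamma_m(\alpha)$. We have $(B+\omega_E)^m\wedge\alpha^k=Q(B)\wedge\omega_E$, where
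\[
Q(B)=mB^{m-1}\wedge\tau^k+ks\,B^m\wedge\tau^{k-1}.
\]
The factor $E$ supplies an extra eigenvalue $1/s$, which is needed in Step 3.

Take $v$ as in \eqref{thin}, and a smooth $(1+s)\omega$-psh function $v'$ with $|v'-v|\le s^2$. Put
\[
\phi=\frac4s(v'-u_s)-2,\qquad\beta=\frac4s(\omega_{v'}+s\omega+\tau),\qquad O=\{v<u+2s/3\}.
\]
Then $\phi\le-1$ where $v=u$, $\{\phi\le0\}\subset O$, and $\tau+dd^c\phi\le\beta$. Moreover
\[
O\subset\{v<(v'+u_s)/2+2s/5\}\subset\{v<u+s\}.
\]
The comparison principle and \eqref{thin} give $\int_O(s\beta)^n\le Cs^m$. Since $\tau\le s\beta$, it follows that $\int_OQ(\beta)\le Cs$.

Let $\nu=\zeta Q(\beta)$, where $0\le\zeta\le1$ is a cutoff equal to $1$ on $\{\phi\le0\}$ and supported in $O$. Put $\delta=\int\nu/\int Q(\tau)\le Cs$. We solve
\begin{equation}\label{hess}
Q(\tau+dd^cg)=(1-\delta)Q(\tau)+\nu,\qquad\sup g=0,
\end{equation}
with $\tau+dd^cg$ admissible. This is possible because the solution on $X\times E$ is, by uniqueness, invariant under translations of $E$.

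We have $g\le\phi$. Indeed, at a positive maximum of $g-\phi$ we would have $\phi<0$ and $Q(\tau+dd^cg)\le Q(\beta)=\nu$, contrary to \eqref{hess}.

\smallskip
\emph{Step 2: the sublevel sets of $g$ are small.}
Let $B$ be admissible with $\tr_\tau B=nt$, $t\le1$. Then $t>0$, and concavity and symmetry give $Q(B)\le Q(t\tau)\le tQ(\tau)$. So \eqref{hess} implies $\tr_\tau dd^cg\ge-n\delta$.

Let $\eta$ be the proportion of the mass of $\tau^n$ carried by $\{g<-1/8\}$, and suppose $\eta>0$. Solve $(\tau+dd^cw)^n=f\tau^n$, where $f$ is a smooth normalized density with $0<f\le2$ and $f\ge1+\eta/2$ on $\{g\ge-1/8\}$. By Lemma \ref{log}, the oscillation of $w$ is at most $H$. By the arithmetic-geometric mean inequality, $\tr_\tau dd^cw\ge\eta/3$ on $\{g\ge-1/8\}$. Hence $g+(4n\delta+s)w/\eta$ attains its maximum in $\{g<-1/8\}$. As $\sup g=0$, this gives $\eta\le CsH$. By \eqref{hess},
\[
\int_{\{g<-1/8\}}Q(\tau+dd^cg)\le CsH.
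\]

Let $\mathcal K$ be the convex set of smooth $\omega$-psh functions $w$ with $-H\le w\le0$. Given $w\in\mathcal K$, add a constant to $(w-u_s)/(16H)$ to get a function $g_2$ with values in $[-1/4,-1/8]$. Then $\tau+dd^cg_2>\omega_w/(16H)$. Applying \eqref{comp} to $g$ and $g_2$, we obtain
\begin{equation}\label{cap}
\int_{\{g<-1/4\}}\omega_w^{n-k}\wedge\tau^k\le CsH^m\qquad(w\in\mathcal K).
\end{equation}

\smallskip
\emph{Step 3: construction of $\tilde g$.}
Let $g'$ be the regularized maximum of $g$ and $-1$ with parameter $\varepsilon/2$. The form $\tau+dd^cg'$ is admissible. Apply Lemma \ref{reg} to $g'$ with $a=2$ and a fixed $L\ge4C_0/\varepsilon$, and call the result $\tilde g$. Since $g\le\phi$, we have $\tilde g\le-1+\varepsilon$ on $A$. Also,
\begin{equation}\label{thick}
\tilde g(x)\le-1/2\quad\Longrightarrow\quad B(x,\sigma)\subset\{g<-1/4\}.
\end{equation}

Let $B'$ and $\tau'$ be the pull-backs of $\tau+dd^cg'$ and $\tau$ by a translation of length at most $R\sigma$. Let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $B'$ with respect to $\tau'$. Any $k+1$ of the numbers $\lambda_1,\dots,\lambda_n,1/s$ have positive sum. Hence
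\[
S:=\sum_{i\le k+1}\lambda_i>0,\qquad \sum_{i\le k+1}|\lambda_i|\le2n\lambda_{k+1}\le2n(S+1/s).
\]
By \eqref{transl}, replacing $\tau'$ by $\tau$ multiplies each eigenvalue by $1+O(s^2)$. Thus
\[
S_{k+1}(B')\ge S-Cs^2(S+1/s)\ge-Cs,
\]
and so $S_{k+1}(B'-\tau'+2\tau)\ge0$. Lemma \ref{reg} and the concavity of $S_{k+1}$ now give (1).

\smallskip
\emph{Step 4: construction of $\psi$.}
Cover $\{\tilde g\le-1/2\}$ by finitely many balls $B_i$ of radius $\sigma$ centered in this set. Let $\mu_i$ be the normalized volume measure of $B_i$, and let $\mu$ be any convex combination of the $\mu_i$. Its density is at most $C\sigma^{-2n}$. By Lemma \ref{log} there is $w\in\mathcal K$ with $\omega_w>0$ and $\omega_w^n\ge c\mu$. Diagonalizing $\omega_w$ with respect to $\tau$ shows that
\[
\omega_w^{n-k}\wedge\tau^k\ge c\,S_k(\omega_w)^{-k}\,\omega_w^n.
\]
By Jensen's inequality, \eqref{thick} and \eqref{cap},
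\[
\Big(\int S_k(\omega_w)\,d\mu\Big)^{-k}\le\int S_k(\omega_w)^{-k}\,d\mu\le CsH^m.
\]
Since $k<n$, we get $\int S_k(\omega_w)\,d\mu>s^{-1/n}$ for small $s$, uniformly in $\mu$.

The vectors $(y_i)$ such that $y_i\le\int S_k(\omega_w)\,d\mu_i$ for some $w\in\mathcal K$ and all $i$ form a convex set. By what we have just shown, no hyperplane separates it from the orthant $\{y_i>s^{-1/n}\text{ for all }i\}$. So a single $w\in\mathcal K$ satisfies
\[
\int S_k(\omega_w)\,d\mu_i>s^{-1/n}\qquad\text{for all }i.
\]

In each chart, let $w_l$ be the convolution of $w$ with a kernel of radius $C\sigma$. We choose the kernel so that, when centered at a point of $B_i$, it is at least $c\sigma^{-2n}$ on $B_i$. By \eqref{transl}, $2\omega+dd^cw_l$ dominates the convolution of the semipositive form $\omega_w$. By concavity and \eqref{transl} again,
\[
S_k(2\omega+dd^cw_l)\ge cs^{-1/n}\qquad\text{on }\{\tilde g\le-1/2\}\cap\overline{U_l'}.
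\]
Glue the $w_l$ with $a=H$, and divide by $H^2$ to obtain $\psi$. Then $|\psi|\le3/H$, and $(C/H)\omega+dd^c\psi$ dominates $H^{-2}$ times a convex combination of the forms $2\omega+dd^cw_l$. As $s\to0$, both $H$ and $s^{-1/n}H^{-2}$ tend to infinity. This proves (2) and (3).
\end{proof}

\section{Proofs of the main theorems}

We first prove the Lefschetz theorem with the loss of one degree.

\begin{proposition}\label{loss}
Let $(A,h)$ be an $m$-thin pair, $2\le m\le n$, and put $\Omega=\{h>0\}$ and $k=n-m+1$.
\begin{enumerate}
\item The pair $(\Omega,\Omega\setminus A)$ is $(m-2)$-connected, and $H^q(\Omega,\Omega\setminus A;F)=0$ for $q\le m-2$ and every holomorphic vector bundle $F$ on $X$.
\item For each $\delta>0$, $h$ is a uniform limit of smooth functions whose Levi forms have at least $m$ positive eigenvalues on $A\cap\{h\ge\delta\}$.
\item If $h\equiv1$, then $A$ has a basis of neighborhoods $\{f\le0\}$, where $f$ is smooth and negative on $A$, and $dd^cf$ has at least $n-k$ positive eigenvalues on $\{f\le0\}$. The sets $\{f<0\}$ are $(k+1)$-complete.
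\end{enumerate}
\end{proposition}

\begin{proof}
Let $P\subset\Omega$ and $P'\subset\Omega\setminus A$ be compact, and let $\delta>0$ be such that $h>3\delta$ on both. Choose smooth strictly $\omega$-psh functions $w_1,w_2$ such that $w_1-u$ is positive on $P'$ and negative on $A$, and $|w_2-u-h|<\delta/2$. The first exists by $T$-convexity, after taking a finite maximum. Fix $0<\kappa\le1$ with $\kappa\sup|u|\le1/10$.

Apply Proposition \ref{main} to $A_0=A\cap\{h\ge\delta\}$, with $\varepsilon$ and then $s$ sufficiently small. Put
\[
f_1=\tilde g+\tfrac34+\psi-\kappa u_s,\qquad f_2=w_1-u_s+\psi,\qquad h'=w_2-u_s+\psi.
\]
We have
\[
dd^cf_1=(dd^c\tilde g+2\tau+\varepsilon\omega)+(\varepsilon\omega+dd^c\psi)+(\kappa-2\varepsilon)\omega-(2+\kappa)\tau,
\]
while $dd^cf_2$ and $dd^ch'$ dominate $\varepsilon\omega+dd^c\psi-\tau$. Hence
\[
S_{k+1}(dd^cf_1)>0,\qquad S_k(dd^cf_2)>0,\qquad S_k(dd^ch')>0\qquad\text{on }\{\tilde g\le-1/2\}.
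\]
This set contains $A_0$. Since $\delta$ and $|w_2-u-h|$ can be taken arbitrarily small, (2) follows.

Let $f$ be a regularized maximum of $f_1$ and $f_2$ with small parameter. Then $f<0$ on $A_0$, $f>0$ on $P'$, and $\{f\le0\}\subset\{\tilde g\le-1/2\}$. On $\{f\le0\}$, every convex combination of $dd^cf$ and $dd^ch'$ has $S_{k+1}>0$, and hence has at least $n-k=m-1$ positive eigenvalues. So Lemma \ref{morse} applies to $f$ and $h'-2\delta$. The resulting pair satisfies $P\subset M\Subset\Omega$ and $P'\subset M'\Subset\Omega\setminus A$. An increasing sequence of such pairs exhausts $(\Omega,\Omega\setminus A)$, which proves (1).

If $h\equiv1$, then $A_0=A$ and the same $f$ proves (3), with the exhaustion $-\log(-f)$ on $\{f<0\}$.
\end{proof}

We now pass to the square. For an $m$-thin pair $(A,h)$ and $b>0$, put
\[
A_b=A\cap\{h\le b\},\qquad\Omega'=\{h>b/2\},\qquad h_2(x,y)=h(x)+h(y)-b.
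\]
The set $A_b$ is $T$-convex, and $A_b^2\cap\{h_2\ge\delta\}\subset(A\cap\{h\ge\delta\})^2$. So $(A_b^2,h_2)$ is a $2m$-thin pair in $X^2$. Let $U=\Omega^2\cap\{h_2>0\}$. This open set contains $A_b^2\cap\{h_2>0\}$, and $\Omega'^2\subset U\subset\Omega^2$. By Proposition \ref{loss} and excision,
\begin{equation}\label{square}
H_q(U,U\setminus A_b^2;\mathbb Z)=0,\qquad H^q(U,U\setminus A_b^2;\mathcal O)=0\qquad(q\le2m-2).
\end{equation}

\begin{lemma}\label{sharp}
In the setting of Proposition \ref{loss}, $H_{m-1}(\Omega,\Omega\setminus A;G)=0$ for every field $G$.
\end{lemma}

\begin{proof}
We take coefficients in $G$. The sequence of a triple and excision give an exact sequence
\[
H_{m-1}(\Omega',\Omega'\setminus A_b)\to H_{m-1}(\Omega,\Omega\setminus A_b)\to H_{m-1}(\Omega,\Omega\setminus A_{b/2}).
\]
If $\gamma$ is in the image of the first map, then $\gamma\times\gamma\in H_{2m-2}(\Omega^2,\Omega^2\setminus A_b^2)$ comes from $(U,U\setminus A_b^2)$. It vanishes by \eqref{square}, and the K\"unneth formula gives $\gamma=0$. So the second map is injective for every $b$.

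Start with $b\ge\max h$, so that $A_b=A$. A relative cycle is compact in $\Omega$, so it avoids $A_{b/2^l}$ for large $l$. Its class is thus killed by a composition of injective maps, and is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kahler}]
Apply Lemma \ref{hull} with $h\equiv1$ and $K=X\setminus V$. Then $A=X\setminus V_T$ and $m=n-k+1$. This gives (1), and Proposition \ref{loss} gives (3) and the $(k+1)$-complete neighborhoods. By (3) and Lemma \ref{sharp},
\begin{equation}\label{hom}
H_i(X,V_T;\mathbb Z)=0\quad(i<n-k),\qquad H_{n-k}(X,V_T;G)=0\quad(G\text{ a field}).
\end{equation}
In particular $H_{n-k}(X,V_T;\mathbb Z)$ is divisible, so it has no nonzero homomorphism to $\mathbb Z$. The universal coefficient theorem gives (2).

Put $j=n-k$. It remains to prove that $H^j(X,X\setminus A;F)=0$. For $f$ as in Proposition \ref{loss}(3), Lemma \ref{morse} gives $H^{j-1}(X,\{f>0\};F)=0$: use the function $h'-2\delta$ constructed with $f$, which is positive on $X$. By Milnor's sequence, it suffices to show that each class $\gamma\in H^j(X,X\setminus A;F)$ vanishes in $H^j_c(W,F)$, where $W=\{f<0\}$.

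Let $\beta$ be a $\bar\partial$-closed $F^*$-valued $(n,k)$-form on $W$. By Proposition \ref{loss}(3) on $X^2$, the set $A^2$ has a $2k$-complete neighborhood $W_2\subset W^2$. Hence the $(2n,2k)$-form $\beta\boxtimes\beta$ is exact on $W_2$. Represent the image of $\gamma$ by a closed form $\alpha$ supported so close to $A$ that $\alpha\boxtimes\alpha$ has compact support in $W_2$. Stokes' formula gives $(\int\alpha\wedge\beta)^2=0$.

Thus $\alpha$ annihilates all closed $(n,k)$-forms on $W$. Since $W$ is $(k+1)$-complete, $\bar\partial$ has closed range in bidegree $(n,k+1)$. By Serre duality, $\alpha$ is zero in $H^j_c(W,F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stein}]
Fix $\min\varphi<c<c'<c''<\sup\varphi$. By \cite[Theorem 1.8]{DLS}, the relatively compact Runge open set $X'=\{\varphi<c''\}$ is biholomorphic to a Runge open set in $Z\setminus D$, where $Z$ is a projective manifold and $D$ is an ample divisor. Let $\theta=-\log\|s_D\|^2$, for a metric of positive curvature on $\mathcal O(D)$.

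There are finitely many regular functions $P_i$ on $Z\setminus D$ such that $r_0=\log\max|P_i|$ is negative on $\{\varphi\le c'\}$ and exceeds $1$ outside a compact subset of $X'$. Choose $M_1,M_2,M_3$ successively large, and put $r=\max(M_1r_0,M_2\theta-M_3)$. Then $r<\min\varphi$ on $\{\varphi\le c'\}$, $r>c''$ outside a compact subset of $X'$, and $r=M_2\theta-M_3$ near $D$. Reading $\max(\varphi,r)$ as $r$ outside $X'$, define
\[
\omega=M_2\,dd^c\theta,\qquad u=\max(\varphi,r)-M_2\theta,\qquad h=\max(c,r)-\max(\varphi,r).
\]
These extend to a K\"ahler form, a H\"older $\omega$-psh function, and an $\omega_u$-psh function on $Z$. We have $\omega_u=T$ near $\{\varphi\le c\}$, and $\Omega=\{h>0\}$ is the set $\{\varphi<c\}$, on which $h=c-\varphi$.

Apply Lemma \ref{hull} on $Z$ with $K=\{\varphi\le c\}\setminus V$. Then $\Omega\setminus A=(V\cap\Omega)_T$. As $c\uparrow\sup\varphi$, the pairs $(\Omega,\Omega\setminus A)$ increase to $(X,V_T)$. So Lemma \ref{hull}, Proposition \ref{loss} and Lemma \ref{sharp} give (1), (3) and \eqref{hom}, and hence (2). They also give $H^q(X,V_T;\mathcal O)=0$ for $q<n-k$. Every vector bundle on $X$ is a direct summand of a trivial one. To finish (4), it therefore suffices to extend each $f\in\mathcal O(\Omega\setminus A)$ to $\Omega$. The extensions for different $c$ agree, because every component of $\Omega$ meets $\Omega\setminus A$.

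We show that each $f\in\mathcal O(\Omega\setminus A_b)$ extends to $\Omega\setminus A_{b/2}$; iteration then concludes the proof. The set $\Omega'=\{h>b/2\}$ is Stein. Put $W=\Omega'\setminus A_b$. By the Mayer--Vietoris sequence, $f(x)f(y)$ defines a class in $H^1(\Omega^2\setminus A_b^2,\mathcal O)$. By \eqref{square} with $q=2$, its restriction to $\Omega'^2\setminus A_b^2$ comes from $H^1(\Omega'^2,\mathcal O)=0$. Thus
\[
f(x)f(y)=F_1(x,y)+F_2(x,y),\qquad F_1\in\mathcal O(\Omega'\times W),\quad F_2\in\mathcal O(W\times\Omega').
\]
If a measure $\mu$ with compact support in $W$ annihilates $\mathcal O(\Omega')$, integration against $\mu\otimes\mu$ gives $\int f\,d\mu=0$. By the Hahn--Banach theorem, $f$ is a locally uniform limit on $W$ of functions in $\mathcal O(\Omega')$. These converge on the union $\widehat W$ of the interiors of the $\mathcal O(\Omega')$-hulls of compact subsets of $W$. This union is a Stein open set.

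Suppose that $Y=\Omega'\setminus\widehat W$ is not empty. It lies in $A\cap\{h\ge b/2\}$. Take a close approximation $h'$ of $h$ as in Proposition \ref{loss}(2), with $\delta=b/2$. Since $h=b/2$ on $\partial\Omega'$, the function $h'$ attains its maximum over $Y$ at some $y\in Y$. Near $y$, the set $\{h'>h'(y)\}$ lies in $\widehat W$. As $m\ge2$, \eqref{AG} shows that every function in $\mathcal O(\widehat W)$ extends from this set across $y$. This contradicts the holomorphic convexity of $\widehat W$. Hence $f|_W$ extends to $\Omega'$, and $f$ extends to $\Omega'\cup(\Omega\setminus A_b)=\Omega\setminus A_{b/2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{supp}]
For each neighborhood $V$ of $\Supp T^k$, the set $V_T$ is connected by (2). By (1), it meets every open set that meets $\Supp T^k$. So $\Supp T^k$ is connected. The injections in (2) factor through $H^i(V,\mathbb Z)$, and the direct limit over $V$ gives the second assertion. The last one follows from Theorem \ref{stein}(4) with $k=n-1$ and the identity theorem.
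\end{proof}

\end{document}
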